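\documentclass[leqno]{article}
\usepackage{amsmath, amssymb}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\newcommand{\para}[1]{\bigskip\setcounter{equation}{0}\noindent(#1)\ }
\newcommand{\sect}[2]{\bigskip\begin{center}$#1^\circ$ {\bf #2}\end{center}}
\newenvironment{stmt}[1]{\par\medskip\noindent{\bf #1:}\ \itshape}{\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$}

\begin{document}
\large
\title{\bf Loewy series of parabolically induced\\
$G_1T$-Verma modules from one graded filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abe and Kaneda proved, under Lusztig's conjecture, that the $G_1T$-modules
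induced from simple modules of $p$-regular highest weight for a parabolic
subgroup are rigid, and they computed the Loewy series. We give a short proof of
their theorem. It needs no graded lift of the induction functor: rigidity, Loewy
length and Loewy layers are all read off from one filtration of an ordinary
$G_1T$-Verma module.
\end{abstract}

Fix an algebraically closed field $\Bbbk$ of characteristic $p>0$, a connected
reductive group $G$ over $\Bbbk$, a parabolic subgroup $P$ and a maximal torus
$T\leq P$. A subscript $1$ on a group indicates its Frobenius kernel. This note
concerns the Loewy structure of the $G_1T$-modules induced from simple
$P_1T$-modules of $p$-regular highest weight. We grant Lusztig's conjecture on
the simple $G_1T$-characters, which holds for large $p$ by \cite{KL},
\cite{L94}, \cite{KT}, \cite{AJS}, and also by \cite{F}. The case of a Borel
subgroup was then settled by Andersen and Kaneda \cite{AK}, and the general case
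by Abe and Kaneda \cite{AbK}. Our purpose is to give a much shorter passage from
the first result to the second.

To state the theorem, choose a Borel subgroup $B$ with $T\leq B\leq P$. Write
$\Lambda$ for the character group of $T$, $R$ for the root system, and $R^+$ for
the positive system consisting of the negatives of the roots of $B$. The group
$P$ corresponds to a set $I$ of simple roots, and has a Levi subgroup
$L_I\geq T$ with root system $R_I$. Let $W$ and $W_I$ be the two Weyl groups,
with longest elements $w_0$ and $w_I$ of lengths $N$ and $N_I$. The groups
$W_p=W\ltimes p\bbZ R$ and $W_{I,p}=W_I\ltimes p\bbZ I$ act on $\Lambda$ by
$x\bullet\lambda=x(\lambda+\rho)-\rho$, where $2\rho$ is the sum of the positive
roots. A weight $\lambda$ is $p$-regular if $p$ divides none of the
$\langle\lambda+\rho,\alpha^\vee\rangle$, $\alpha\in R$. Let $\hat L(\lambda)$
and $\hat L^P(\lambda)$ be the simple modules of highest weight $\lambda$ for
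$G_1T$ and $P_1T$, and put
\[
\hat\nabla_P=\ind_{P_1T}^{G_1T},\qquad
M(\lambda)=\hat\nabla_P(\hat L^P(\lambda)).
\]
All modules are finite dimensional. We write $\soc^iX$ and $\rad^iX$ for the
terms of the socle and radical series of $X$, starting from $\soc^0X=0$ and
$\rad^0X=X$, and we set $\soc_iX=\soc^iX/\soc^{i-1}X$. The common length of the
two series is the Loewy length, and $X$ is rigid when the series agree. The
theorem of Abe and Kaneda \cite[4.4, 4.6, 5.2]{AbK} says that, for $p$-regular
$\lambda$, the module $M(\lambda)$ is rigid of Loewy length $\ell(w_0w_I)+1$,
and that
\[
\sum_{i\in\bbN}q^{\frac{\rd(\mu,\lambda)-i}{2}}
[\soc_{i+1}M(\lambda):\hat L(\mu)]
=\sum_{\nu\in W_{I,p}\bullet\lambda}
Q^{\mu,\nu}(-1)^{\rd_I(\nu,\lambda)}\hat P^I_{\nu,\lambda}.
\]
The distances $\rd,\rd_I$ and the periodic polynomials $Q,\hat P^I$ are recalled
in (2.1).

The proof in \cite{AbK} lifts the functor $\hat\nabla_P$ to the graded
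categories of \cite{AJS}. This requires deforming the functor, carrying it over
to the combinatorial categories, and matching the choices of extensions made in
\cite{AJS} for $G$ and for $L_I$. The sequel \cite{AbK2} on singular weights
builds on that work. Here we neither construct nor need such a lift, and we put
no grading on the modules for $L_I$. Let $X$ be the $G_1T$-Verma module of
highest weight $\lambda$. Its weight spaces for the weights in $\lambda+\bbZ I$
form the corresponding module $V$ for $L_I$. After two elementary lemmas in \S1,
we show in \S2 that the socle series of $X$ cuts out the socle series of $V$.
Consequently $\hat\nabla_P(\soc^jV)$ is the largest submodule of $X$ that exceeds
$\soc^jX$ only by composition factors with highest weights outside
$\lambda+\bbZ I$. A submodule with such a description is automatically graded
(\S3). The top layer of this filtration of $X$ gives rigidity and the Loewy
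length (\S4), and the sum of all its layers gives the formula (\S5). We rely on
two substantial results about $G_1T$-Verma modules and their blocks, both of
which are inputs to \cite{AbK} as well: the Borel case \cite{AK}, and the Koszul
grading of a regular block \cite{AJS}. No result of \cite{AbK} is used.

Several of the ideas have precedents. Deducing rigidity from the Koszul grading
through \cite[2.4.1]{BGS} is the method of \cite[4.3]{AbK}. The chain of
submodules in (1.3) is a version of the intertwining homomorphisms with which
\cite[\S2]{AK} and \cite[4.6]{AbK} bound Loewy lengths. The truncation of simple
modules in (1.2) is well known, cf.\ \cite[II.2.11]{J} and \cite[\S3]{H}. In
category $\mathcal O$, Sartori and Stroppel \cite[9.5]{SS} grade parabolic
induction by viewing a block for the Levi subalgebra as a Serre subquotient, and
Mazorchuk and Srivastava \cite{MS} identify the induced simple modules as the
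proper standard modules of a stratification. Our description of
$\hat\nabla_P(\soc^jV)$ is in the same spirit. A geometric construction of the
graded functor for category $\mathcal O$ is due to Eberhardt \cite{E}.

\sect{1}{Generalities}

If the weights of a $G_1T$-module lie in one coset of $\bbZ R$, its submodules
are the $T$-stable subspaces preserved by the root vectors. They do not change
on pulling back to the simply connected cover of the derived group. We therefore
take $G$ semisimple and simply connected, and for the same reason we may apply
to $L_I$ results stated for such groups. Choose root vectors $e_\alpha$,
$\alpha\in R$, belonging to a Chevalley basis. Modules for $L_{I,1}T$ are
regarded as $P_1T$-modules by inflation. Nothing in this section depends on
Lusztig's conjecture.

\para{1.1}
Put $\hat\nabla(\lambda)=\ind_{B_1T}^{G_1T}\lambda$ and
$\hat\nabla^P(\lambda)=\ind_{B_1T}^{P_1T}\lambda$. The following standard facts
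\cite[II.3, II.9]{J} hold for $\hat\nabla(\lambda)$, and their analogues for
$L_I$ hold for $\hat\nabla^P(\lambda)$.
\begin{itemize}
\item[(a)] The socle of $\hat\nabla(\lambda)$ is $\hat L(\lambda)$, and its dual
is $\hat\nabla(2(p-1)\rho-\lambda)$. Hence its head is simple, and every simple
module is the head of some $\hat\nabla(\lambda)$.
\item[(b)] Over the restricted enveloping algebra of
$\bigoplus_{\alpha\in R^+}\Bbbk e_\alpha$, the module $\hat\nabla(\lambda)$ is
free on one generator, of weight $\lambda-2(p-1)\rho$.
\item[(c)] Its composition factors $\hat L(\mu)$ satisfy $\mu\leq\lambda$ and
$\mu\in W_p\bullet\lambda$.
\end{itemize}
The functor $\hat\nabla_P$ is exact and takes $\hat\nabla^P(\lambda)$ to
$\hat\nabla(\lambda)$. Thus $M(\lambda)$ is a submodule of
$\hat\nabla(\lambda)$, with socle $\hat L(\lambda)$. For any $P_1T$-module $V$
the evaluation $\ev:\hat\nabla_P(V)\to V$ is surjective, and
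\begin{equation}
\ch\hat\nabla_P(V)=\ch V\prod_{\beta\in R^+\setminus R_I}\chi_\beta,
\qquad \chi_\beta=1+e^{-\beta}+\dots+e^{-(p-1)\beta}.
\end{equation}

\para{1.2}
Given $\lambda\in\Lambda$, we write from now on
\[
X=\hat\nabla(\lambda),\qquad V=\hat\nabla^P(\lambda),
\]
so that $X=\hat\nabla_P(V)$. For a $G_1T$-module $F$ let $\pi F$ be the sum of
its weight spaces for the weights in $\lambda+\bbZ I$. Then $\pi$ is an exact
functor to $L_{I,1}T$-modules.

\begin{stmt}{Lemma}
(i) Evaluation identifies $\pi X$ with $V$. For each submodule $V'\leq V$ one
has $\pi\hat\nabla_P(V')=V'$, and $\hat\nabla_P(V')$ is the largest submodule
$F\leq X$ with $\pi F\leq V'$.

(ii) Let $\hat L(\mu)$ be a composition factor of $X$. Then
$\pi\hat L(\mu)=\hat L^P(\mu)$ if $\mu\in\lambda+\bbZ I$, and
$\pi\hat L(\mu)=0$ otherwise.
\end{stmt}

\pf
(i) A nonempty sum of roots from $R^+\setminus R_I$ never lies in $\bbZ I$. So
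$\dim\pi\hat\nabla_P(V')=\dim V'$ by (1.1.1). The surjection
$\ev:\hat\nabla_P(V')\to V'$ kills all weight spaces outside $\lambda+\bbZ I$,
and hence is bijective on $\pi\hat\nabla_P(V')$. If $F\leq X$ and
$\pi F\leq V'$, then $\ev(F)\leq V'$, and Frobenius reciprocity shows that the
inclusion $F\to X$ factors through $\hat\nabla_P(V')$.

(ii) If $\mu\in\lambda+\bbZ I$, then
$0\neq\pi\hat L(\mu)\leq\pi M(\mu)=\hat L^P(\mu)$ by (i) applied to $\mu$.
Otherwise some simple root outside $I$ has a positive coefficient in
$\lambda-\mu$, and hence in $\lambda-\eta$ for every weight $\eta$ of
$\hat L(\mu)$.
\qed

\para{1.3}
For $w\in W$ put $\lambda\langle w\rangle=\lambda+(p-1)(w\rho-\rho)$. We have
$\chi_\beta=e^{-(p-1)\beta}\chi_{-\beta}$, and $\rho-w\rho$ is the sum of the
roots in $R^+\setminus wR^+$. Therefore
\begin{equation}
\ch X=e^\lambda\prod_{\beta\in R^+}\chi_\beta
=e^{\lambda\langle w\rangle}\prod_{\beta\in wR^+}\chi_\beta .
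\end{equation}
So $\lambda\langle w\rangle$ is the highest weight of $X$ for the positive
system $wR^+$, and it has multiplicity one. Choose a nonzero vector $v_w\in X$
of this weight, and let $Z_w$ be the submodule it generates. Being a highest
weight module for $wR^+$, $Z_w$ has a unique maximal submodule.

\begin{stmt}{Lemma}
If $\lambda$ is $p$-regular, then for each $w\in W$
\[
\rad^{\ell(w)}Z_w\neq0\qquad\text{and}\qquad Z_w\leq\rad^{N-\ell(w)}X.
\]
\end{stmt}

\pf
It suffices to prove that $Z_w$ is a proper submodule of $Z_{ws}$ whenever $s$
is a simple reflection with $\ell(ws)>\ell(w)$. Indeed, $Z_w$ then lies in
$\rad Z_{ws}$, and both assertions follow by running along a reduced expression
of $w_0$ that begins with one of $w$.

Let $s=s_\gamma$ with $\gamma$ simple, and put $\alpha=w\gamma$. Then
$\alpha\in R^+$, the root $\alpha$ is simple in $wR^+$, and
$\lambda\langle ws\rangle=\lambda\langle w\rangle-(p-1)\alpha$. By (1), the
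weights of $X$ in $\lambda\langle w\rangle+\bbZ\alpha$ are the
$\lambda\langle w\rangle-i\alpha$ with $0\leq i<p$, each of multiplicity one.
Their weight spaces span a direct summand of $X$ over
$\Bbbk[e_\alpha]/(e_\alpha^p)$, and this summand is free by (1.1.b). Thus
\begin{equation}
e_\alpha^{p-1}v_{ws}\in\Bbbk^\times v_w,
\end{equation}
and $Z_w\leq Z_{ws}$.

As $\alpha$ is simple in $wR^+$, the weight space of $Z_w$ for
$\lambda\langle ws\rangle$ is spanned by $e_{-\alpha}^{p-1}v_w$. If $v_{ws}$
belonged to $Z_w$, then (2) would give
$e_\alpha^{p-1}e_{-\alpha}^{p-1}v_w\neq0$. However, with
$n=\langle\lambda\langle w\rangle,\alpha^\vee\rangle$, the
$\mathfrak{sl}_2$-relations give
\[
e_\alpha^{p-1}e_{-\alpha}^{p-1}v_w=\prod_{i=1}^{p-1}i(n+1-i)\,v_w .
\]
Since $\langle w\rho,\alpha^\vee\rangle=1$, we have
$n+1\equiv\langle\lambda+\rho,\alpha^\vee\rangle\not\equiv0\pmod p$. So one of
the factors vanishes.
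\qed

\sect{2}{Truncating the socle series}

\para{2.1}
For $p$-regular weights $\mu,\lambda$ in one $W_p$-orbit, the distance between
their alcoves is
\[
\rd(\mu,\lambda)=\sum_{\alpha\in R^+}\Bigl(
\Bigl\lfloor\frac{\langle\lambda+\rho,\alpha^\vee\rangle}{p}\Bigr\rfloor-
\Bigl\lfloor\frac{\langle\mu+\rho,\alpha^\vee\rangle}{p}\Bigr\rfloor\Bigr).
\]
Let $Q^{\mu,\lambda}$ and $\hat P_{\mu,\lambda}$ be the periodic polynomials in
$q$ attached to these two alcoves by Lusztig \cite{L80} and Kato \cite{Kato}, in
the notation of \cite{AbK}. They vanish unless $\mu\leq\lambda$, and they satisfy
the inversion formula \cite[11.10]{L80}, \cite[p.~129]{Kato}
\begin{equation}
\sum_{\nu\in W_p\bullet\lambda}
Q^{\mu,\nu}(-1)^{\rd(\nu,\lambda)}\hat P_{\nu,\lambda}=\delta_{\mu,\lambda}.
\end{equation}
The corresponding objects for $L_I$ and $W_{I,p}$ are denoted $\rd_I$, $Q_I$ and
$\hat P^I$. We note that
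\begin{equation}
\rd(\nu,\lambda)=\rd_I(\nu,\lambda)\qquad\text{if }\nu\in W_{I,p}\bullet\lambda.
\end{equation}
Indeed, $W_I$ permutes $R^+\setminus R_I$, so the sum of the coroots of these
roots is orthogonal to $I$. Hence
$\sum_{\alpha\in R^+\setminus R_I}
\lfloor\langle\lambda+\rho,\alpha^\vee\rangle/p\rfloor$
is invariant under both $W_I$ and $p\bbZ I$.

By (1), Lusztig's conjecture can be written as
\[
\tag{L}
[\hat\nabla(\lambda):\hat L(\mu)]=Q^{\mu,\lambda}(1)
\qquad\text{for all $p$-regular $\lambda$ and all }\mu\in W_p\bullet\lambda .
\]
As in \cite{AbK}, assuming it includes the standing restrictions on $p$ made in
\cite{AJS}. We write (L$_I$) for the conjecture for $L_I$. The first result we
quote is the Borel case. It is proved in \cite{AK} under Vogan's equivalent form
of (L); see also \cite[18.19]{AJS}.

\begin{stmt}{Theorem (Andersen--Kaneda)}
Assume {\rm(L)}, and let $\lambda$ be $p$-regular. Then $\hat\nabla(\lambda)$ is
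rigid of Loewy length $N+1$, and for $\mu\in W_p\bullet\lambda$
\begin{equation}
\sum_{j\in\bbN}q^{\frac{\rd(\mu,\lambda)-j}{2}}
[\soc_{j+1}\hat\nabla(\lambda):\hat L(\mu)]=Q^{\mu,\lambda}.
\end{equation}
\end{stmt}

Under (L$_I$) the same holds for $\hat\nabla^P(\lambda)$, with $N_I$, $\rd_I$
and $Q_I$ in place of $N$, $\rd$ and $Q$.

\para{2.2}
We can now compare the socle series of $X$ and of $V=\pi X$.

\begin{stmt}{Proposition}
Assume {\rm(L)} and {\rm(L$_I$)}, and let $\lambda$ be $p$-regular. Then
$\pi(\soc^jX)=\soc^jV$ for all $j$.
\end{stmt}

\pf
Put $V^j=\pi(\soc^jX)$. By (1.2.ii) the layers $V^{j+1}/V^j$ are semisimple. By
(1.1.b) for $L_I$, the module $V$ is generated by its weight space for
$\lambda-(p-1)\sum_{\alpha\in R^+\cap R_I}\alpha=\lambda\langle w_I\rangle$,
that is, by $v_{w_I}$. Since $X$ has Loewy length $N+1$, (1.3) gives
\[
v_{w_I}\in\rad^{N-N_I}X\leq\soc^{N_I+1}X .
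\]
Thus $V^{N_I+1}=V$, and so $\rad^{N_I+1-j}V\leq V^j\leq\soc^jV$ for
$0\leq j\leq N_I+1$. The outer terms are equal, because $V$ is rigid of Loewy
length $N_I+1$.
\qed

\para{2.3}
The conjecture for $L_I$ is also invoked in \cite[5.1]{AbK}. It is in fact not
an additional hypothesis.

\begin{stmt}{Corollary}
{\rm(L)} implies {\rm(L$_I$)}.
\end{stmt}

\pf
Let $\lambda$ be $p$-regular and $\nu\in W_{I,p}\bullet\lambda$. Suppose first
that $p$ is so large that both conjectures hold. By (2.2) and (1.2.ii) we have
$[\soc_{j+1}X:\hat L(\nu)]=[\soc_{j+1}V:\hat L^P(\nu)]$, so (2.1.2) and (2.1.3)
give $Q^{\nu,\lambda}=Q_I^{\nu,\lambda}$. After shifting by $\rho$ and rescaling
by $1/p$, this is an identity about an arbitrary pair of alcoves in one orbit of
$W_I\ltimes\bbZ I$, and $p$ no longer appears in it. It therefore holds for
every $p$. Assuming only (L), we now obtain from (1.2.ii)
\[
[V:\hat L^P(\nu)]=[X:\hat L(\nu)]=Q^{\nu,\lambda}(1)=Q_I^{\nu,\lambda}(1).
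\]
This is (L$_I$) on one regular orbit of $W_{I,p}$, and the translation principle
\cite[II.9.22]{J} gives it on the others.
\qed

\sect{3}{Grading the induced filtration}

For the rest of the paper we assume (L).

\para{3.1}
Let $\Omega$ be a $W_p$-orbit of $p$-regular weights, and let $\cC(\Omega)$ be
the category of $G_1T$-modules whose composition factors have highest weights in
$\Omega$. Put $Y=p\bbZ R$. The second result we quote is \cite[\S18]{AJS}, in
particular 18.10 and 18.17.

\begin{stmt}{Theorem (Andersen--Jantzen--Soergel)}
There are a finite dimensional $(Y\times\bbZ)$-graded algebra $E$, Koszul for its
$\bbZ$-grading, and an equivalence from $\cC(\Omega)$ to the category of finite
dimensional $Y$-graded $E$-modules. The image of each $\hat\nabla(\lambda)$,
$\lambda\in\Omega$, admits a $(Y\times\bbZ)$-grading refining its $Y$-grading.
\end{stmt}

From Koszulity we use only that $E=\bigoplus_{i\geq0}E_i$ with $E_0$ semisimple,
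and that $E_i=(E_1)^i$ for $i\geq1$ \cite[2.3.1]{BGS}. We identify the two
categories, so modules and submodules over $E$ are always $Y$-graded. The word
\emph{graded} refers to an additional compatible $\bbZ$-grading. It is convenient
to reverse its sign, so that a graded module $K=\bigoplus_jK_j$ satisfies
\[
E_iK_j\subseteq K_{j-i}.
\]
Then each $K_{<j}=\bigoplus_{i<j}K_i$ is a submodule.

\para{3.2}
The first two parts of the next lemma are essentially \cite[2.4.1]{BGS}.

\begin{stmt}{Lemma}
Let $K$ be a graded module.

(i) If $\soc K\subseteq K_a$, then $\soc^iK=K_{<a+i}$ for all $i\geq0$.

(ii) If the socle and the head of $K$ are simple, then they lie in single degrees
$a$ and $b$, and $K$ is rigid of Loewy length $b-a+1$.

(iii) For any set $\Gamma$ of isomorphism classes of simple modules, the largest
submodule of $K$ having all its composition factors in $\Gamma$ is graded.
\end{stmt}

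\pf
The ideal $J=\bigoplus_{i>0}E_i$ is nilpotent, so it kills the simple modules.
Conversely, a module killed by $J$ is semisimple: $E_0$ is semisimple, and the
part of $Y$-degree $0$ of a projection onto a submodule is again such a
projection. Hence
\[
\soc^iK=\{x\in K\mid J^ix=0\},\qquad \rad^iK=J^iK,\qquad
J^i=\bigoplus_{k\geq i}E_k.
\]
These submodules are graded. Moreover, the homogeneous components of a semisimple
graded module are submodules.

(i) The lowest nonzero component of $K$ lies in the socle. So $K_{<a}=0$ and
$K_{<a+i}\leq\soc^iK$. If $0\neq x\in K_j$ with $j>a$, then $x\notin\soc K$, and
so $E_1x\neq0$. Repeating this gives $E_{j-a}x\neq0$. Thus $x\in\soc^iK$ forces
$j<a+i$.

(ii) A simple graded module has only one nonzero component, which defines $a$ and
$b$. From $K=K_b+JK$ we get $K=EK_b$, and therefore
$\rad^iK=J^iK_b=K_{<b+1-i}$. Compare this with (i).

(iii) Let $S$ be the sum of the simple submodules of $K$ that belong to $\Gamma$.
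It is graded, since $\soc K$ is the direct sum of its homogeneous components as a
module. If $S=0$, the submodule in question is $0$. Otherwise it is the preimage
of the corresponding submodule of $K/S$, and we conclude by induction on the
dimension.
\qed

\para{3.3}
Let $\lambda$ be $p$-regular. By (3.1) we may grade $X$, and we place its simple
socle in degree $0$. By (3.2), $\soc^jX=X_{<j}$ and the head of $X$ lies in
degree $N$. Consider the filtration
\[
0=F^0\leq F^1\leq\dots\leq F^{N_I+1}=X,\qquad F^j=\hat\nabla_P(\soc^jV).
\]
Exactness of $\hat\nabla_P$ gives an isomorphism of $G_1T$-modules
\begin{equation}
F^{j+1}/F^j\simeq\bigoplus_{\nu\in W_{I,p}\bullet\lambda}
M(\nu)^{\oplus[\soc_{j+1}V:\hat L^P(\nu)]}.
\end{equation}

\begin{stmt}{Proposition}
Each $F^j$ is a graded submodule of $X$, and the socle of $F^{j+1}/F^j$ lies in
degree $j$.
\end{stmt}

\pf
By (1.2.i) and (2.2), $F^j$ is the largest submodule of $X$ whose truncation is
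contained in $\pi(X_{<j})$. In other words, $F^j\geq X_{<j}$, and $F^j/X_{<j}$
is the largest submodule of $X/X_{<j}$ killed by $\pi$. The exact functor $\pi$
kills a module precisely when it kills all its composition factors. So $F^j$ is
graded by (3.2.iii).

Let $D$ be the image of $X_{<j+1}$ in $F^{j+1}/F^j$. It lies in degree $j$,
because $X_{<j}\leq F^j$. The module $(F^{j+1}/F^j)/D$ is a quotient of
$F^{j+1}/X_{<j+1}$, and so is killed by $\pi$. By the maximality of $F^j$, no
simple submodule of $F^{j+1}/F^j$ is killed by $\pi$. Every simple submodule must
therefore lie in $D$.
\qed

\sect{4}{Rigidity}

\para{4.1}
Each $M(\nu)$ occurs as the top layer of one of these filtrations, and this
determines its Loewy length along with its rigidity.

\begin{stmt}{Theorem}
Assume {\rm(L)}. For every $p$-regular $\nu\in\Lambda$ the module
$M(\nu)=\hat\nabla_P(\hat L^P(\nu))$ is rigid of Loewy length $\ell(w_0w_I)+1$.
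\end{stmt}

\pf
By (1.1.a) for $L_I$, choose $\lambda$ such that $V=\hat\nabla^P(\lambda)$ has
head $\hat L^P(\nu)$. Then $\lambda\in W_{I,p}\bullet\nu$ by (1.1.c), so
$\lambda$ is $p$-regular. As $V$ is rigid of Loewy length $N_I+1$, we have
$\soc^{N_I}V=\rad V$, and hence
\[
M(\nu)\simeq X/F^{N_I}.
\]
By (3.3) this module is graded, and its simple socle $\hat L(\nu)$ lies in degree
$N_I$. As a nonzero quotient of $X$ it has the same simple head as $X$, in degree
$N$. By (3.2.ii) it is rigid of Loewy length $N-N_I+1=\ell(w_0w_I)+1$.
\qed

\sect{5}{The Loewy series}

\para{5.1}
Let $\lambda$ be $p$-regular and keep the notation of (3.3). The functor
$K\mapsto K_{<k+1}/K_{<k}$ is exact on graded modules. By (3.2.i) and (3.3), it
takes $X$ to $\soc_{k+1}X$. It takes $F^{j+1}/F^j$ to
$\soc_{k-j+1}(F^{j+1}/F^j)$ for $k\geq j$, and to $0$ for $k<j$. Together with
(3.3.1) this yields
\begin{equation}
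[\soc_{k+1}X:\hat L(\mu)]
=\sum_{i+j=k}\ \sum_{\nu\in W_{I,p}\bullet\lambda}
[\soc_{i+1}M(\nu):\hat L(\mu)]\,[\soc_{j+1}V:\hat L^P(\nu)].
\end{equation}
It remains to invert this relation.

\begin{stmt}{Theorem}
Assume {\rm(L)}, and let $\lambda$ be $p$-regular. All composition factors
$\hat L(\mu)$ of $M(\lambda)=\hat\nabla_P(\hat L^P(\lambda))$ have
$\mu\in W_p\bullet\lambda$, and for every $\mu$ in this orbit
\[
\sum_{i\in\bbN}q^{\frac{\rd(\mu,\lambda)-i}{2}}
[\soc_{i+1}M(\lambda):\hat L(\mu)]
=\sum_{\nu\in W_{I,p}\bullet\lambda}
Q^{\mu,\nu}(-1)^{\rd_I(\nu,\lambda)}\hat P^I_{\nu,\lambda}.
\]
\end{stmt}

\pf
The first assertion follows from (1.1.c). Denote the left hand side of the
formula by $S^{\mu,\lambda}$. For $\nu\in W_{I,p}\bullet\lambda$ we have
$\rd(\mu,\lambda)=\rd(\mu,\nu)+\rd_I(\nu,\lambda)$ by (2.1.2). Multiply (1) by
$q^{(\rd(\mu,\lambda)-k)/2}$ and sum over $k$. By (2.1.3) for $G$ and for $L_I$,
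the result is
\[
Q^{\mu,\lambda}=\sum_{\nu\in W_{I,p}\bullet\lambda}S^{\mu,\nu}Q_I^{\nu,\lambda}.
\]
This holds with any weight of $W_{I,p}\bullet\lambda$ in place of $\lambda$.
Letting $\nu$ and $\kappa$ run over that orbit, we obtain from (2.1.1) for $L_I$
\[
\sum_\nu Q^{\mu,\nu}(-1)^{\rd_I(\nu,\lambda)}\hat P^I_{\nu,\lambda}
=\sum_\kappa S^{\mu,\kappa}\sum_\nu
Q_I^{\kappa,\nu}(-1)^{\rd_I(\nu,\lambda)}\hat P^I_{\nu,\lambda}
=S^{\mu,\lambda}.
\]
The sums are finite, since a nonzero term has
$\mu\leq\kappa\leq\nu\leq\lambda$.
\qed

\para{5.2}
The submodules $Z_w$ of (1.3) also locate the distinguished composition factors
found in \cite[5.3]{AbK}. Write a weight $\xi$ as $\xi^0+p\xi^1$ with $\xi^0$
restricted, and let $L(\xi^0)$ be the simple $G$-module of highest weight
$\xi^0$. Let $W^I=\{w\in W\mid wI\subseteq R^+\}$ be the set of shortest
representatives of $W/W_I$.

\begin{stmt}{Proposition}
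Assume {\rm(L)}. If $\lambda$ is $p$-regular and $w\in W^I$, then
$\soc_{\ell(w)+1}M(\lambda)$ contains
$L((w\bullet\lambda)^0)\otimes p(w^{-1}\bullet(w\bullet\lambda)^1)$.
\end{stmt}

\pf
Put $y=w^{-1}$. No root of $R^+\setminus yR^+$ lies in $R_I$, so
$\lambda\langle y\rangle$ is a weight of $M(\lambda)$ by (1.1.1). It has
multiplicity one in $X$, and therefore $Z_y\leq M(\lambda)$. Since $X$ has Loewy
length $N+1$, (1.3) shows that $Z_y$ lies in $\soc^{\ell(w)+1}X$ but not in
$\soc^{\ell(w)}X$. Hence the simple head of $Z_y$ embeds in
$\soc_{\ell(w)+1}M(\lambda)$. This head has highest weight
$\lambda\langle y\rangle$ for $yR^+$. With $\xi=w\bullet\lambda$, the highest
weight for $yR^+$ of the simple module $L(\xi^0)\otimes p(y\bullet\xi^1)$ is
\[
y\xi^0+p(y\bullet\xi^1)=y\xi+p(y\rho-\rho)=\lambda+(p-1)(y\rho-\rho)
=\lambda\langle y\rangle .
\]
The two simple modules are therefore isomorphic.
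\qed

\begin{thebibliography}{AbK2}

\bibitem[AbK]{AbK} Abe, N. and Kaneda, M.,
{\it Loewy series of parabolically induced $G_1T$-Verma modules},
arXiv:1210.1734; journal version in J. Inst. Math. Jussieu {\bf 14} (2015),
185--220. Paragraph numbers refer to the preprint of October 2012.

\bibitem[AbK2]{AbK2} Abe, N. and Kaneda, M.,
{\it Loewy structure of $G_1T$-Verma modules of singular highest weights},
arXiv:1501.07029.

\bibitem[AJS]{AJS} Andersen, H.H., Jantzen, J.C. and Soergel, W.,
{\it Representations of quantum groups at a $p$-th root of unity and of
semisimple groups in characteristic $p$: independence of $p$},
Ast\'erisque {\bf 220} (1994).

\bibitem[AK]{AK} Andersen, H.H. and Kaneda, M.,
{\it Loewy series of modules for the first Frobenius kernel in a reductive
algebraic group}, Proc. London Math. Soc. (3) {\bf 59} (1989), 74--98.

\bibitem[BGS]{BGS} Beilinson, A., Ginzburg, V. and Soergel, W.,
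{\it Koszul duality patterns in representation theory},
J. Amer. Math. Soc. {\bf 9} (1996), 473--527.

\bibitem[E]{E} Eberhardt, J.N.,
{\it Graded and geometric parabolic induction for category $\mathcal O$},
arXiv:1603.00327.

\bibitem[F]{F} Fiebig, P.,
{\it Sheaves on affine Schubert varieties, modular representations, and
Lusztig's conjecture}, J. Amer. Math. Soc. {\bf 24} (2011), 133--181.

\bibitem[H]{H} Hardesty, W.,
{\it Explicit calculations in an infinitesimal singular block of $SL_N$},
arXiv:1805.04614.

\bibitem[J]{J} Jantzen, J.C.,
{\it Representations of Algebraic Groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[KT]{KT} Kashiwara, M. and Tanisaki, T.,
{\it Kazhdan--Lusztig conjecture for affine Lie algebras with negative level
I, II}, Duke Math. J. {\bf 77} (1995), 21--62, and {\bf 84} (1996), 771--813.

\bibitem[Kato]{Kato} Kato, S.,
{\it On the Kazhdan--Lusztig polynomials for affine Weyl groups},
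Adv. Math. {\bf 55} (1985), 103--130.

\bibitem[KL]{KL} Kazhdan, D. and Lusztig, G.,
{\it Tensor structures arising from affine Lie algebras I--IV},
J. Amer. Math. Soc. {\bf 6} (1993), 905--1011, and {\bf 7} (1994), 335--453.

\bibitem[L80]{L80} Lusztig, G.,
{\it Hecke algebras and Jantzen's generic decomposition patterns},
Adv. Math. {\bf 37} (1980), 121--164.

\bibitem[L94]{L94} Lusztig, G.,
{\it Monodromic systems on affine flag manifolds},
Proc. Roy. Soc. London Ser. A {\bf 445} (1994), 231--246.

\bibitem[MS]{MS} Mazorchuk, V. and Srivastava, S.,
{\it Hybrid Kazhdan--Lusztig basis and parabolic induction}, arXiv:2609.10152.

\bibitem[SS]{SS} Sartori, A. and Stroppel, C.,
{\it Categorification of tensor product representations of $\mathfrak{sl}_k$ and
category $\mathcal O$}, J. Algebra {\bf 428} (2015), 256--291.

\end{thebibliography}
\end{document}
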